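\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\HH{\mathbb H}
\newcommand\bE{\mathbb E}
\renewcommand\t{\mathfrak t}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\fN{\mathfrak N}
\newcommand\EE{\mathscr E}
\newcommand\sC{\mathsf C}
\newcommand\one{\mathbf 1}
\newcommand\To{\longrightarrow}
\newcommand\rt[1]{\xrightarrow{\ #1\ }}
\newcommand\At{\operatorname{At}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Det{\operatorname{Det}}
\newcommand\id{\operatorname{id}}
\newcommand\pr{\operatorname{pr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
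\newcommand\Pic{\operatorname{Pic}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\vir{\operatorname{vir}}
\renewcommand\hom{\mathscr H\!om}
\newcommand\beq[1]{\begin{equation}\label{#1}}
\newcommand\eeq{\end{equation}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title{The Vafa-Witten obstruction theory by convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
The $SU(r)$ Vafa-Witten invariants of a projective surface rest on a theorem of Tanaka and Thomas: stable Higgs sheaves with fixed determinant and trace-free Higgs field have a symmetric perfect obstruction theory. We give a short proof, in all ranks and in families, with no derived algebraic geometry.

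Spectral sheaves can be convolved along the fibres of the canonical bundle. For this product the determinant of $(E,\phi)$ is $(\det E,\tr\phi)$, so the Leibniz rule for Atiyah classes deals with both constraints at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth connected polarised surface $S$ over $\C$, a rank $r>0$, Chern classes $c_1,c_2$, and a line bundle $L$ with $c_1(L)=c_1$. Let $\pi\colon X\to S$ be the total space of $K_S$.

\subsection{Higgs pairs}
A Higgs pair on $S$ is a sheaf $E$ with a map $\phi\colon E\to E\otimes K_S$. It can also be viewed as a torsion sheaf $\cE$ on the Calabi-Yau 3-fold $X$, its \emph{spectral sheaf}. Inside the moduli space $\cN$ of Gieseker stable pairs lies the $SU(r)$ moduli space $\cN^\perp_L$, cut out by
\beq{constraints}
\det E\,\cong\,L\qquad\text{and}\qquad\tr\phi\,=\,0.
\eeq

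\subsection{The $SU(r)$ obstruction theory}
Deformations of $\cE$ are controlled by $\Ext^*_X(\cE,\cE)$. This has a summand $H^*(\cO_S)\oplus H^{*-1}(K_S)$, whose complement is written $\Ext^*_X(\cE,\cE)_\perp$. The main theorem of Tanaka and Thomas \cite[Theorems 5.46 and 6.1]{TT1} is that the corresponding component of the Atiyah class of the universal sheaf,
\beq{goal}
\At^\perp_{\EE}\colon R\hom_p(\EE,\EE)_\perp[2]\,\t^{-1}\To\LL_{\cN_L^\perp},
\eeq
is a $\C^*$-equivariant symmetric perfect obstruction theory, and that the same holds for $\cN$ relative to $\Pic(S)\times\Gamma(K_S)$.

The difficulty is that the Atiyah class lives on $X$, while the constraints \eqref{constraints} live on $S$. In \cite[Section 5]{TT1} the two are related by mapping $\cN$ to the Artin stack of sheaves on $S$ and embedding the fibres in Quot schemes. The reduced Atiyah class of Quot is then matched with the linear deformation theory of $\phi$: first for matrices, then for bundles, and finally (after taking traces) for sheaves. Fixing $\det E$ is a further step.

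\subsection{Convolution}
We avoid this comparison by changing the tensor product on $X$. For the usual one, $\cE$ has rank 0 and its determinant $\pi^*K_S^r$ sees neither constraint. For \emph{convolution} along the fibres of $\pi$, it has rank $r$ and determinant
$$
\Det\cE\ =\ (\det E,\tr\phi).
$$
So \eqref{constraints} simply fixes a determinant. The unit for convolution is the structure sheaf $\one$ of the zero section, so traces take values in
$$
\Ext^*_X(\one,\one)\ =\ H^*(\cO_S)\oplus H^{*-1}(K_S).
$$
This is exactly the summand to be removed: ``$\perp$'' means ``trace-free''.

Convolution is made from pullback, tensor product and pushforward, so Atiyah classes obey a Leibniz rule for it. In Proposition \ref{key} we deduce
\beq{slogan}
\Tr\At_{\cE}\ =\ \Tr\At_{\Det\cE}.
\eeq
Thus on $\cN^\perp_L$ the Atiyah class already lies in the summand $\perp$, and nothing is lost by discarding the rest. The theorem follows in Section \ref{potsec}, with the same complex and the same map as in \cite{TT1}.

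The proof works over a base, and with $K_S$ replaced by any line bundle $\cL$. It therefore also covers the variant \cite[Theorem 6.5]{TT1}, except that one case of that statement needs an extra hypothesis; see Remark \ref{caveat}.

\subsection{Other approaches}
Tanaka and Thomas sketch a second proof in \cite[Section 1.7]{TT1}; see also \cite[Section 6]{TT2}. It realises $\cN_L^\perp$, after rigidification, as an open set in a $(-1)$-shifted cotangent stack. This is quick once one has the derived moduli stacks of \cite{TV}, the derived determinant map of \cite{STV} and the shifted symplectic structure of \cite{Ca}. We need none of these. Our inputs are the existence of the moduli space, Serre duality on $S$, and the basic properties of Illusie's Atiyah class listed in Section \ref{atsec}.

In rank 2, Schirren \cite{Sc} recovers the obstruction theory using the involution $(E,\phi)\mapsto(E^*,-\phi^*)$, together with a result of \cite{TT1} on $\tr\phi$. Jiang and Kundu \cite{JK} carry the original argument over to Deligne-Mumford surfaces. Lee and Yoo \cite{LY} treat Higgs \emph{bundles} for other structure groups.

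\subsection{Sources of the method}
The ingredients are old. The description of the tensor product of Higgs sheaves as a convolution can be found in Ogus and Vologodsky \cite[Section 5.2]{OV}. The complex of Section \ref{defsec} goes back to Nitsure \cite{Ni} and Biswas-Ramanan \cite{BR}. Its relation to $\Ext_X^*$, its splitting and its self-duality are in \cite[Section 2]{TT1}; we reprove what we use. The model for \eqref{slogan} is the theorem of Mukai \cite{Mu} and Artamkin \cite{Ar} that the trace of the obstruction of an ordinary sheaf is the obstruction of its determinant, later extended in \cite{HT, STV, LO, Ku}. Scaling a differential to zero and twisting by an $r$th root are standard devices. Our contribution is to run this circle of ideas with convolution in place of $\otimes$.

\subsection{Notation}
From now on $S\to B$ is a smooth projective family of connected polarised surfaces over a quasi-projective $\C$-scheme, and $\pi\colon X\to S$ is the total space of a line bundle $\cL$. We write $\eta$ for the tautological section of $\pi^*\cL$, and set
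$$
\omega\ :=\ K_{S/B}\otimes\cL^{-1}.
$$
The main case is $B=\operatorname{Spec}\C$ and $\cL=K_S$, where $\omega$ is trivial.

For a separated $B$-scheme $T$ of finite type, $S_T$ and $X_T$ are the base changes and $p$ is the projection of either to $T$. Obvious pullbacks are omitted, and $R\hom_p:=Rp_*R\hom$. We use $\LL$ for the full cotangent complex, and $\t$ for the weight one representation of $\C^*$.

\section{Spectral sheaves and convolution}\label{convsec}

A \emph{Higgs sheaf} on $S_T$ is a quasi-coherent sheaf $E$ with a map $\phi\colon E\to E\otimes\cL$. Since $\pi$ is affine and $\pi_*\cO_X=\Sym\cL^{-1}$, this is the same as a quasi-coherent sheaf $\cE$ on $X_T$, with $E=\pi_*\cE$ and $\eta$ acting as $\phi$. We identify the two, writing $\cE=(E,\phi)$ and $\cF=(F,\psi)$. Hom and Ext groups between Higgs sheaves are taken on $X_T$.

We call $\cE$ a \emph{Higgs bundle} if $E$ is a vector bundle. We call it a \emph{family} if $E$ is coherent and flat over $T$, with torsion-free fibres of rank $r$.

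\subsection{Tensor products}
Let $m\colon X\times_SX\to X$ be addition. Because $m^*\eta=\pr_1^*\eta+\pr_2^*\eta$, convolution is the usual tensor product of Higgs sheaves:
\beq{conv}
\cE*\cF\ :=\ m_*\big(\!\pr_1^*\cE\otimes\pr_2^*\cF\big)\ =\ \big(E\otimes F,\ \phi\otimes1+1\otimes\psi\big).
\eeq
If one factor is a Higgs bundle this is exact in the other, and agrees with its derived version. The unit is $\one=(\cO,0)$ and the internal Hom is
$$
\cH(\cE,\cF)\ :=\ \big(\hom(E,F),\ f\mapsto\psi f-f\phi\big).
$$
Whenever $E$ is perfect we have the Higgs line bundle
$$
\Det\cE\ :=\ (\det E,\tr\phi).
$$
For a Higgs bundle of rank $n$ it is the antisymmetric summand of $\cE^{*n}$.

\subsection{Resolution by Higgs bundles}

\begin{lem}\label{res}
Any family $\cE$ has a resolution $0\to\cE_1\to\cE_0\to\cE\to0$ by Higgs bundles.
\end{lem}

\begin{proof}
For $n\gg0$ the vector bundle $V=\big(p^*p_*E(n)\big)(-n)$ surjects onto $E$. The kernel of any surjection from a vector bundle to $E$ is flat over $T$ with locally free fibres, since torsion-free sheaves on a smooth surface have projective dimension $\le1$. So it is locally free.

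In particular $E$ is perfect and the traces $\tr\phi^i\in\Gamma(\cL^i)$ are defined. Newton's identities turn them into a polynomial
\beq{char}
\chi\ =\ \eta^r+a_1\eta^{r-1}+\dots+a_r,\qquad a_i\in\Gamma(\cL^i),
\eeq
which is the characteristic polynomial of $\phi$ on the open set where $E$ is locally free. By flatness the associated points of $E$ are generic points of fibres of $p$, so they lie in this open set. Hence Cayley-Hamilton gives $\chi(\phi)=0$ everywhere. That is, $\cE$ is a sheaf on $\Sigma=\{\chi=0\}\subset X_T$, which is finite and flat over $S_T$. Take $\cE_0=\pi^*V|_\Sigma$, and let $\cE_1$ be the kernel of $\cE_0\to\cE$.
\end{proof}

We replace families by these resolutions without further comment.

\subsection{The deformation complex}\label{defsec}
For a complex $\cF$ of Higgs sheaves, let
$$
\sC(\cF)\ :=\ \big\{F\rt\psi F\otimes\cL\big\}
$$
be the total complex, with the two columns in degrees 0 and 1. For instance $\sC(\one)=\cO\oplus\cL[-1]$.

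\begin{lem}\label{homs}
Let $\cE,\cG$ be bounded complexes of Higgs bundles, and $\cF$ any complex of Higgs sheaves. There is a natural isomorphism
$$
R\pi_*R\hom(\cE,\cF)\ \cong\ \sC\big(\cH(\cE,\cF)\big).
$$
Under it, the map $\Hom(\cE,\cF)\to\Hom(\cE*\cG,\cF*\cG)$ given by convolution with $\cG$ is the map on $\HH^0$ induced by $f\mapsto f\otimes1$.
\end{lem}

\begin{proof}
The sequence
$$
0\To\pi^*(E\otimes\cL^{-1})\rt{\eta-\phi}\pi^*E\To\cE\To0
$$
is exact, by division by the monic polynomial $\eta-\phi$. It resolves $\cE$ by vector bundles on $X_T$, and applying $\pi_*\hom(\,\cdot\,,\cF)$ gives the isomorphism.

The two maps in the second claim are natural in $\cF$ as an object of the derived category. When $\cF=\cE$ both send the identity to the identity, so they agree by the Yoneda lemma.
\end{proof}

Let $\cA=\cH(\cE,\cE)$, with its Higgs field $[\phi,\,\cdot\,]$. Since $[\phi,\id]=0$ and $\tr[\phi,a]=0$, the identity and the alternating trace are maps of complexes of Higgs bundles
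$$
\one\rt{\id}\cA\rt{\tr}\one.
$$
For any quasi-coherent complex $M$ on $T$, the second induces, by Lemma \ref{homs},
$$
\Tr\colon\Ext^i(\cE,\cE\otimes M)\To\Ext^i(\one,\one\otimes M).
$$

Now let $\cE$ be a family. Then $\tr\circ\id=r\ne0$, so $\cA=\cA_0\oplus\one$ with $\cA_0=\ker(\tr)$. Therefore
\beq{split}
R\hom_p(\cE,\cE)\ =\ R\hom_p(\cE,\cE)_\perp\,\oplus\,Rp_*\cO\,\oplus\,Rp_*\cL[-1],
\eeq
where the last two pushforwards are from $S_T$, and
$$
R\hom_p(\cE,\cE)_\perp\ :=\ Rp_*\sC(\cA_0).
$$
This complex is perfect and commutes with base change. It is the quotient of $R\hom_p(\cE,\cE)$ by the two summands which come from $\id_E$, so it agrees with the complex of the same name in \cite{TT1}. We use $\perp$ in the same way after twisting by $M$ or $\omega$. Thus $\Ext^i(\cE,\cE\otimes M)_\perp=\ker\Tr$.

\begin{lem}\label{dual}
For a family $\cE$, set $C=R\hom_p(\cE,\cE)_\perp$. Then
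$$
C^\vee\ \cong\ R\hom_p(\cE,\cE\otimes\omega)_\perp[3].
$$
When $\cL=K_{S/B}$ this comes from a symmetric pairing $C\otimes C\to\cO_T[-3]$.
\end{lem}

\begin{proof}
The form $(a,b)\mapsto\tr(ab)$ on $\cA$ is graded symmetric and termwise perfect. So is its restriction to $\cA_0$, the orthogonal complement of $\id$. It is a Higgs map $\cA_0*\cA_0\to\one$ because $\tr[\phi,ab]=0$. Viewing $\sC(\cF)$ as $\Lambda^\bullet\cL\otimes F$ and wedging the first factors, we get chain maps
$$
\sC(\cA_0)\otimes\sC(\cA_0)\To\sC(\cA_0*\cA_0)\To\sC(\one)\To\cL[-1].
$$
Their composition is graded symmetric, and pairs each column of $\sC(\cA_0)$ perfectly with the other. Now apply relative Serre duality for $S_T\to T$.
\end{proof}

\section{The trace of the Atiyah class}

\subsection{Atiyah classes}\label{atsec}
Let $W$ be a flat $B$-scheme, so that $\LL_{W_T/W}$ is the pullback of $\LL_{T/B}$. A bounded above quasi-coherent complex $\cF$ on $W_T$ has an Atiyah class relative to $W$ \cite[IV.2.3]{Ill},
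$$
\At_{\cF}\colon\cF\To\cF\otimes\LL_{T/B}[1].
$$
We use the following standard facts. The first three are collected in \cite[Section 1.1]{Ku}, which also covers stacks and hence equivariant complexes.

\begin{enumerate}
\item[(A1)] $\At_\cF$ is natural in $\cF$ and compatible with derived pullback in $W$ and in $T$. In particular it vanishes if $\cF$ is pulled back from $W$.
\item[(A2)] $\At_{\cF\otimes\cG}=\At_\cF\otimes1+1\otimes\At_\cG$ for the derived tensor product. In particular $\At$ commutes with shifts.
\item[(A3)] $\At_{m_*\cF}=m_*\At_\cF$ for flat affine maps $m\colon W\to W'$. (This is adjoint to (A1) applied to the counit $m^*m_*\cF\to\cF$.)
\end{enumerate}
For the last two, $\cF$ is a sheaf flat over $T$ and $I$ is a coherent sheaf on $T$. A \emph{lift} of $\cF$ to a thickening $T'\supset T$ is a $T'$-flat sheaf on $W_{T'}$ together with an identification of its restriction to $W_T$ with $\cF$. We consider lifts up to isomorphism.
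\begin{enumerate}
\item[(A4)] Square-zero extensions $T\subset T'$ over $B$ with ideal $I$ are classified by elements $\kappa\in\Ext^1(\LL_{T/B},I)$, and $\kappa=0$ if and only if there is a $B$-retraction $T'\to T$ \cite[III.1.2.3]{Ill}. The sheaf $\cF$ lifts to $T'$ if and only if $\kappa\circ\At_\cF\in\Ext^2(\cF,\cF\otimes I)$ vanishes \cite[IV.3.1.5, IV.3.1.8]{Ill}.
\item[(A5)] Lifts to the trivial extension $T[I]$ are classified by their extension classes in $\Ext^1(\cF,\cF\otimes I)$. The $B$-retractions $T[I]\to T$ correspond to derivations $v\in\Hom(\LL_{T/B},I)$, and the pullback of $\cF$ by $v$ has class $v\circ\At_\cF$, up to a universal sign. (This restates the fact that $\At_\cF$ projects to the class of the sequence of principal parts \cite[IV.2.3]{Ill}.)
\end{enumerate}

\subsection{Determinant and trace}
For a bounded complex $\cE$ of Higgs bundles on $S_T$ we take $W=X$ and define
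$$
c(\cE)\ :=\ \Tr\At_\cE\ \in\ \Ext^1\!\big(\one,\one\otimes\LL_{T/B}\big).
$$

\begin{prop}\label{key}
If $\cE$ is a family then $c(\cE)=c(\Det\cE)$.
\end{prop}

\begin{proof}
Applying (A1), (A2) and (A3) in turn to \eqref{conv} gives, for Higgs bundles $\cF$ and $\cG$,
\beq{leib}
\At_{\cF*\cG}\ =\ \At_\cF*1\,+\,1*\At_\cG.
\eeq
By Lemma \ref{homs} it follows that $c(\cF*\cG)=c(\cF)+c(\cG)$ when both have rank 1. It also follows that, when $\cF$ has rank $n$, the class $\At_{\cF^{*n}}$ is the image of $\At_\cF$ under the map induced by
$$
\cH(\cF,\cF)\To\cH(\cF^{*n},\cF^{*n}),\qquad
a\ \longmapsto\ \sum1\otimes\dots\otimes a\otimes\dots\otimes1.
$$
This endomorphism acts on the summand $\Det\cF\subset\cF^{*n}$ as $\tr a$. By naturality, the component of $\At_{\cF^{*n}}$ on that summand is $\At_{\Det\cF}$. Hence
\beq{bundles}
c(\cF)\ =\ c(\Det\cF).
\eeq

Now let $d\colon\cE_1\to\cE_0$ be the resolution of Lemma \ref{res}, and consider
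$$
\cE^s\ :=\ \big\{\cE_1\rt{sd}\cE_0\big\},\qquad s\in\C.
$$
These form a single complex of Higgs bundles on $S_T\times\mathbb A^1$. The definition of $c$ makes sense with $S\times\mathbb A^1$ in place of $S$, and by flat base change it gives an element of $\Ext^1(\one,\one\otimes\LL_{T/B})\otimes\C[s]$. So by (A1) the class $c(\cE^s)$ is a polynomial in $s$. It is constant, because $\cE^s\cong\cE$ for all $s\ne0$. Setting $s=0$ and using \eqref{bundles},
$$
c(\cE)\,=\,c\big(\cE_0\oplus\cE_1[1]\big)\,=\,c(\cE_0)-c(\cE_1)\,=\,c(\Det\cE_0)-c(\Det\cE_1).
$$
This is $c(\Det\cE)$, since $\Det\cE_0\cong\Det\cE*\Det\cE_1$.
\end{proof}

\section{Perfect obstruction theory with fixed determinant}\label{potsec}

\subsection{The moduli space}
Fix a Higgs line bundle $\Lambda=(L,\tau)$ on $S$. Gieseker stable Higgs sheaves of rank $r$ and given Chern classes on the fibres of $S\to B$ form an open set in Simpson's moduli space \cite{Si} of sheaves on the fibres of $\PP(\cL\oplus\cO)\to B$. Let
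$$
\cN_\Lambda\To B
$$
be the closed subscheme on which $\Det\cE\cong\Lambda$, locally over the parameter space.

A universal family need not exist on $\cN_\Lambda$. There is one, $\EE$, on the stack $\fN$ of stable families with a \emph{chosen} isomorphism $\Det\cE\cong\Lambda$. Stable sheaves are simple, so $\fN\to\cN_\Lambda$ is a $\mu_r$-gerbe. It is \'etale, and pullback identifies the quasi-coherent derived category of $\cN_\Lambda$ with the full subcategory of complexes on which $\mu_r$ acts trivially. The resolution of Lemma \ref{res}, the splitting \eqref{split} and the duality of Lemma \ref{dual} are constructed in the same way over $\fN$. Since $\mu_r$ acts trivially on $\cA$, the complex
\beq{bE}
\bE\ :=\ \big(R\hom_p(\EE,\EE)_\perp\big)^\vee[-1]\ \cong\ R\hom_p(\EE,\EE\otimes\omega)_\perp[2]
\eeq
descends to $\cN_\Lambda$. The projection formula gives
\beq{proj}
\Ext^i(\bE,M)\ =\ \Ext^{i+1}(\EE,\EE\otimes M)_\perp,
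\eeq
so the $\perp$ component of $\At_\EE$ is a map $\At^\perp_\EE\colon\bE\to\LL_{\cN_\Lambda/B}$.

\subsection{Lifts}
Let $T\to\fN$ be an affine \'etale chart, carrying the family $\cE$. Let $T\subset T'$ be a square-zero extension over $B$ with coherent ideal $I$. Any lift $\cE'$ of $\cE$ to $T'$ is again a stable family. Call it \emph{special} if the given isomorphism $\Det\cE\cong\Lambda$ extends to $\Det\cE'\cong\Lambda$. The lifts of $\one$ form a group $G$ under convolution, which acts on the lifts of $\cE$.

\begin{lem}\label{lifts}
\emph{(i)} Pulling back $\cE$ gives a bijection from $B$-retractions $T'\to T$ to special lifts.

\emph{(ii)} Each $G$-orbit of lifts contains exactly one special lift.
\end{lem}

\begin{proof}
(i) As $T\to\fN$ is \'etale, retractions correspond to extensions of this map to $T'$. These are lifts $\cE'$ with a choice of extension of $\Det\cE\cong\Lambda$. Two choices differ by a unit $1+a$ with $a\in\Gamma(S_T,p^*I)=\Gamma(T,I)$, so they are identified by the automorphism $1+a/r$ of $\cE'$.

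(ii) A lift of $\one$ is a line bundle trivialised modulo $I$, with a Higgs field that vanishes modulo $I$. Thus
$$
G\ =\ H^1(S_T,p^*I)\,\oplus\,H^0(S_T,\cL\otimes p^*I)
$$
is a complex vector space, and its elements have unique $r$th roots. Given $\cE'$, write $\Det\cE'=\Lambda*\mu$ with $\mu\in G$. For $\lambda\in G$ we have $\Det(\cE'*\lambda)=\Lambda*\mu*\lambda^{*r}$. So $\cE'*\lambda$ is special precisely when $\lambda$ is the $r$th root of $\mu^{-1}$.
\end{proof}

\subsection{The obstruction theory}
Recall from \cite{BF1} that a map $\bE\to\LL$, with $\bE$ in degrees $\le0$, is an obstruction theory if it is an isomorphism on $h^0$ and onto on $h^{-1}$. It is perfect if $\bE$ has perfect amplitude $[-1,0]$, and symmetric \cite{BF2} if in addition it carries a nondegenerate symmetric form $\bE\otimes\bE\to\cO[1]$.

\begin{thm}\label{main}
The map
$$
\At^\perp_\EE\colon R\hom_p(\EE,\EE\otimes\omega)_\perp[2]\To\LL_{\cN_\Lambda/B}
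$$
is a relative obstruction theory. It is perfect if and only if
\beq{van}
\Hom(\cE,\cE\otimes\omega)_\perp\,=\,0\quad\text{for all closed points }\cE\in\cN_\Lambda.
\eeq
When $\cL=K_{S/B}$ it is perfect and symmetric.
\end{thm}

\begin{proof}
At a closed point $\cE$, the perfect complex $\bE^\vee[-1]$ has cohomology groups $\Ext^i(\cE,\cE)_\perp$. These vanish for $i\le0$ because $\cE$ is a simple sheaf, so $\bE$ lies in degrees $\le0$. By Lemma \ref{dual} they vanish for $i>3$, and for $i=3$ we get the dual of the group in \eqref{van}. This proves the criterion for perfectness. When $\cL=K_{S/B}$ the criterion holds by simplicity again, and the pairing of Lemma \ref{dual}, shifted by 2 in each factor, is the required symmetric form.

It remains to show that we have an obstruction theory. We check this on an affine \'etale chart $T\to\fN$ with family $\cE$. For coherent $I$, composition with $\At^\perp_\cE$ gives, by \eqref{proj},
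$$
\alpha_i\colon\Ext^i(\LL_{T/B},I)\To\Ext^i(\bE|_T,I)\,=\,\Ext^{i+1}(\cE,\cE\otimes I)_\perp.
$$
It is enough that $\alpha_0$ be bijective and $\alpha_1$ injective for all $I$. Indeed the cone $K$ of $\At^\perp_\cE$ lies in degrees $\le0$ and then satisfies $\Hom(K,I)=0=\Ext^1(K,I)$. Taking $I=h^0(K)$ and then $I=h^{-1}(K)$ shows that both sheaves vanish.

Now $\Det\cE\cong\Lambda$ is pulled back from $X$, so $\Tr\At_\cE=0$ by Proposition \ref{key} and (A1). In other words
$$
\At_\cE^\perp\ =\ \At_\cE.
$$

\emph{Obstructions.} Suppose $\alpha_1(\kappa)=0$, and let $T'$ be the extension with class $\kappa$. Then $\kappa\circ\At_\cE=0$, so $\cE$ lifts to $T'$ by (A4). By Lemma \ref{lifts} there is a special lift, and so a retraction $T'\to T$. Therefore $\kappa=0$.

\emph{Deformations.} Take $T'=T[I]$. By (A5) and Lemma \ref{lifts}(i), the map $v\mapsto v\circ\At_\cE$ identifies $\Hom(\LL_{T/B},I)$ with the set of special lifts in
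$$
\Ext^1(\cE,\cE\otimes I)\ =\ \Ext^1(\cE,\cE\otimes I)_\perp\,\oplus\,\Ext^1(\one,\one\otimes I).
$$
The second summand is $G$, and we claim that it acts by translation. If $\lambda\in G$ has transition functions $1+a_{ij}$ and Higgs field $b$, then $\cE'*\lambda$ is $\cE'$ reglued by $1+a_{ij}$, with $b$ added to its Higgs field. This is the Baer sum of $\cE'$ and the split extension altered in the same way. The latter is the convolution of $\cE$ with the extension $\lambda$, so by Lemma \ref{homs} it has class $(0,\lambda)$, as claimed.

Lemma \ref{lifts}(ii) now says that the special lifts project bijectively to the first summand. That is, $\alpha_0$ is bijective.
\end{proof}

\section{The $SU(r)$ Vafa-Witten invariant}

Let $\cL=K_{S/B}$. When $\tau=0$, scaling the fibres of $X$ gives a $\C^*$ action on $\fN$ for which $\EE$ is equivariant. So are its Atiyah class and the resolution of Lemma \ref{res}. The universal Higgs field is invariant as a map $E\to E\otimes\cL\otimes\t$, so the constructions of Section \ref{convsec} are equivariant once $\cL$ is replaced by $\cL\otimes\t$. This turns $\omega$ into $\t^{-1}$ in \eqref{bE}.

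The same applies to the constant family with fibre a single surface $S$ over
$$
B\ =\ \Pic_{c_1}(S)\times\Gamma(K_S),
$$
where $L$ is a Poincar\'e bundle, $\tau$ is the tautological section, and $\C^*$ also scales $\Gamma(K_S)$. In this case $\cN_\Lambda$ is the whole moduli space $\cN$. So Theorem \ref{main} specialises to \cite[Theorems 5.46 and 6.1]{TT1}.\footnote{The shift is printed as $[1]$ in \cite[Theorem 6.1]{TT1}. It should be $[2]$, as it is in \cite[Theorem 5.46]{TT1}.}

\begin{cor}[Tanaka-Thomas]
The map $\At^\perp_\EE$ makes $R\hom_p(\EE,\EE)_\perp[2]\,\t^{-1}$ a $\C^*$-equivariant 2-term symmetric perfect obstruction theory
\begin{itemize}
\item for $\cN_L^\perp$,
\item for $\cN$ relative to $\Pic(S)\times\Gamma(K_S)$, and
\item for $\cN_L^\perp$ relative to $B$, when $(S,L)$ varies in a family over $B$. \qed
\end{itemize}
\end{cor}

\subsection{Localisation}
Suppose that semistability implies stability on every fibre. On the fixed locus $(\cN^\perp_L)^{\C^*}$ the coefficients $a_i$ of \eqref{char} vanish, as they have nonzero weight. So the fixed locus is closed in Simpson's moduli space of semistable sheaves on the fibres of the projective $B$-scheme $\{\eta^r=0\}$, and is therefore proper over $B$. By \cite{GP} it inherits a relative perfect obstruction theory and a virtual normal bundle. On each fibre we obtain the invariant
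$$
\mathsf{VW}_{r,c_1,c_2}(S)\ =\ \int_{[(\cN_L^\perp)^{\C^*}]^{\vir}}\frac1{e(N^{\vir})}\ \in\ \Q
$$
of \cite{TT1}. It is locally constant on $B$ because virtual cycles commute with base change \cite[Proposition 7.2]{BF1}.

\subsection{Other line bundles}
Finally let $B$ be a point and $\cL$ arbitrary. Besides $\cL=K_S$, two further cases are listed in \cite[Theorem 6.5]{TT1}.

The first is $\deg\cL>\deg K_S$. Then $\deg\omega<0$, so \eqref{van} follows from slope semistability and Theorem \ref{main} gives a perfect obstruction theory.

The second is $\deg\cL=\deg K_S$ with $\cL^r\not\cong K_S^r$. Suppose in addition that $\omega$ is numerically trivial, or that all points of $\cN_\Lambda$ are slope stable. Then a nonzero map $\cE\to\cE\otimes\omega$ would be injective. Its determinant would be a nonzero section of the nontrivial degree zero line bundle $\omega^r$, which is impossible. So \eqref{van} holds again.

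\begin{rmk}\label{caveat}
For Gieseker stability, some such extra hypothesis is needed. Take $S=\PP^1\times\PP^1$ polarised by $\cO(1,1)$, let $A=\cO(3,-3)$, and choose a nonsplit extension
$$
0\To A\To E\To\cO\To0.
$$
Every saturated rank 1 subsheaf other than $A$ has negative degree, while $\deg A=0$ and $\chi(A)=-8<-\frac72=\frac12\chi(E)$. So $(E,0)$ is Gieseker stable. As $\chi(E)$ is odd, semistability implies stability for these Chern classes.

The line bundle $\cL=K_S\otimes A$ has $\deg\cL=\deg K_S$ and $\cL^2\not\cong K_S^2$. But
$$
E\To\cO\,=\,A\otimes\omega\To E\otimes\omega
$$
is nonzero and nilpotent, hence trace-free. So \eqref{van} fails: the map of Theorem \ref{main} is still an obstruction theory, but its complex is not 2-term.
\end{rmk}

\end{document}
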